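\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\lotimes}{\overset{\mathsf{L}}{\otimes}}

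\title{Eilenberg-Maclane $K$-theory spectra in characteristic $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Fix a prime $p$ and a commutative ring $k$. When can the $K$-theory of
$k$-linear categories, localized at $p$, be described by chain
complexes?

There is one classical case. If $k$ is a finite field of
characteristic $p$, then $\K(k)_{(p)} \cong H(\Z_{(p)})$ by Quillen
\cite{qui}. The spectrum $\K(\C)_{(p)}$ of a $k$-linear category $\C$
is a module over this ring spectrum, so it is of Eilenberg-Maclane
type. D. Kaledin \cite{kal} found a formula for the corresponding
complex, as a derived tensor product over a $2$-category of matrices,
and the formula works in families. His theorem applies to any ring $k$
that is {\em adapted} to $\Z_{(p)}$, meaning that $\K(k)_{(p)} \cong
H(\Z_{(p)})$. However, $p=0$ in every such ring (see
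Remark~\ref{ada.rem}), so the theorem only concerns $\F_p$-linear
categories.

Later work showed that a weak form of the phenomenon survives when $p$
is merely nilpotent. Bhatt, Clausen and Mathew \cite{BCM} proved that
$\K(\Z/p^n)$ vanishes $K(1)$-locally, and Land, Mathew, Meier and
Tamme \cite{LMMT} gave another proof and a generalization. In other
words, the periodicity class $v_1$ acts nilpotently on $K$-theory with
$\Z/p$-coefficients. Antieau, Krause and Nikolaus \cite{AKN} then
proved that in the mod $p$ syntomic cohomology of $\Z/p^n$, the order
of nilpotence of $v_1$ is exactly $(p^n-1)/(p-1)$. In particular, $v_1
\neq 0$ for $n \geq 2$, and $\K(\Z/p^n)_{(p)}$ is not an
Eilenberg-Maclane spectrum. This makes it natural to guess that a
description by complexes requires $p=0$ in $k$.

In this paper, we show that the guess is wrong for every odd prime,
and we find the exact range of validity of Kaledin's formula. There
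are two main results.

The first one, Theorem~\ref{main}, replaces adaptedness by a single
condition that is both necessary and sufficient. For odd $p$, the
condition is that $v_1$ vanishes in $K_{2p-2}(k,\Z/p)$. When it holds,
$\K(\C)_{(p)}$ is given by a tensor product over the matrix category,
with suitable coefficients, naturally in the $k$-linear Waldhausen
category $\C$.

The second and more substantial one, Theorem~\ref{exi}, says that for
every odd $p$ and {\em every} $n$, the condition holds for some finite
local ring of characteristic $p^n$. It follows that a commutative ring
embeds into one whose $p$-local $K$-theory is an Eilenberg-Maclane
spectrum if and only if $p$ is nilpotent in it. We also prove that the
guess above is correct for $p=2$, and for complete intersections.

The generality has a price. Unlike \cite{kal}, we use ring spectra
throughout. Our coefficient system is a complex that depends on a
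choice. The finite rings are obtained as subrings of an explicit
infinite ring, with no bound on their size, and we do not know whether
they can be chosen flat over $\Z/p^n$.

Section~\ref{heu.sec} explains where the rings come from and which
ideas are borrowed; the proofs do not depend on it.
Section~\ref{pre.sec} lists the known facts that we use. The results
are stated in Section~\ref{sta.sec} and proved in
Section~\ref{proof.sec}.

\section{Heuristics.}\label{heu.sec}

Let $p$ be odd. A $p$-th root of unity $z \in k$ gives a Bott class
$\beta \in K_2(k,\Z/p)$. If $z$ is a root of the cyclotomic
polynomial, then $v_1$ is essentially $\beta^{p-1}$. We cannot kill
$\beta$ without killing $z-1$, since the Bockstein of $\beta$ is $z
\in K_1(k)$. However, $p-1 \geq 2$, so it is enough to kill
$\beta^2$. For the rings in question, $K$-theory can be replaced by
topological cyclic homology $\TC$, and the kernel of the map from
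$\TC$ to $\TC^-$ has square zero. Thus it is enough to kill $\beta$ in
$\TC^-$, and this turns out to be possible.

Suppose that $k=\Lambda/J$, where $\Lambda$ is torsion-free and lifts
to the sphere spectrum. Then one has a version of $\TC^-(k)$ relative
to $\Lambda$, and a $\Lambda$-linear map $\sigma$ from $J$ to its
second homotopy group. If we lift $z$ to $\Lambda$, then $\beta$
behaves like $\sigma(z^p-1)$. So we want to have
$$
z^p-1 = pc, \qquad c \in J,
$$
without forcing $z=1$ in $k$. Divisibility by $p$ holds for $z =
\exp(s)$ if $s$ has divided powers, and then $c$ is $s$ times a
unit. Dividing by $s$ does not kill its higher divided powers, so it
does not kill $z-1$. We take $s=e_1+\dots+e_M$ with $e_i^2=0$. The
characteristic of the resulting ring grows with $M$.

It remains to pass from relative to absolute $\TC^-$. For this we
embed $\Lambda$, as a direct summand, into a ring whose cotangent
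complex vanishes modulo $p$. A perfection will not do, since it kills
the $e_i$. Instead, we split each variable into a product of two new
ones, over and over.

This last device is due to O. Gabber, who used it to construct a
non-reduced ring with trivial cotangent complex, see
\cite{bha}. Computing relative to a spherical monoid ring and then
enlarging the monoid is the method of \cite[Section 11]{BMS} and
\cite{KN}, and the Bott class is studied by trace methods in
\cite{BCM}. The ring $\Lambda/(s)$ is close to Koblitz's example of an
ideal without divided powers \cite[Section 3]{BO}. The root of unity
in it reflects the fact that $\mu_p$ is the kernel of the divided
power logarithm \cite{BL}. The idea of recovering a module from a
functor on the matrix category is taken from \cite{kal}.

\section{Preliminaries.}\label{pre.sec}

\subsection{Spectra and coefficients.}\label{sp.subs}

We work with $\infty$-categories. We let $R=\Z_{(p)}$, and we denote
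by $\Ss$ the $p$-local sphere spectrum. The derived category $\D(R)$
is identified with the category of $H(R)$-modules, and $H(K)$ is the
spectrum underlying a complex $K$. Spectra of this form are the
$p$-local {\em Eilenberg-Maclane spectra}. Any map from $\Ss$ to such
a spectrum factors through the unit map $\Ss \to H(R)$.

Let $p$ be odd. The Moore spectrum $\Ss/p^r$ is annihilated by $p^r$,
and it has a unital multiplication for which the Bockstein map
$\partial:\Ss/p^r \to \Sigma\Ss/p^r$ is a derivation \cite{AT}. This
gives products on $\pi_*(E/p^r)$ for a ring spectrum $E$, and natural
pairings with $\pi_*(N/p^r)$ for $E$-modules $N$. We put $x^j =
x^{j-1} \cdot x$; associativity of the multiplication on $\Ss/p^r$
will not be used.

We denote by $v_1$ a generator of $\pi_{2p-2}(\Ss/p) \cong \Z/p$, and
also its image in $\pi_{2p-2}(E/p)$ for any ring spectrum $E$. By
duality, $v_1$ is a map $\Sigma^{2p-3}\Ss/p \to \Ss$ whose restriction
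to the bottom cell is $\alpha_1$.

We need two theorems on ring spectra. In the first one, $Q_0$ is the
Bockstein in mod $p$ cohomology.

\begin{theorem}[Steinberger {\cite[Theorem III.4.2]{BMMS}}]\label{stein}
Let $p$ be odd, and let $U$ be a connective $p$-local $E_\infty$-ring
spectrum of finite type with $\pi_0U=R$. If the operation $Q_0P^1$ is
non-zero on $H^0(U,\F_p)$, then $U$ is an Eilenberg-Maclane spectrum.
\end{theorem}

\begin{theorem}[Hopkins and Mahowald, see {\cite[Section 9]{blu}},
{\cite[Section 5.2]{AB}}]\label{hm}
Let $S^3\langle 3\rangle$ be the $3$-connected cover of $S^3$. Then
the ring spectrum $H(R)$ is the Thom spectrum of a double loop map
$f:\Omega^2S^3\langle 3\rangle \to BSL_1(\Ss)$.
\end{theorem}

Let $B$ be a $p$-local $E_\infty$-ring spectrum. By the universal
property of Thom spectra \cite[Section 3]{AB}, if the composition of
$f$ with $BSL_1(\Ss) \to BSL_1(B)$ is trivial as a loop map, then
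there is a map of $E_1$-ring spectra $H(R) \to B$.

\subsection{Matrices and modules.}\label{mat.subs}

By \cite{GGN}, $E_\infty$-monoids in spaces have a tensor product, and
group completion is a symmetric monoidal colimit-preserving functor
from them to spectra. For a commutative ring $k$, the groupoid $\Pp$
of finitely generated free $k$-modules, with its direct sum and tensor
product, is a commutative algebra in $E_\infty$-monoids. Its group
completion is an $E_\infty$-ring spectrum $\K^f(k)$. By cofinality,
the map $\K^f(k) \to \K(k)$ is an isomorphism on $\pi_i$ for $i \geq
1$.

Let $\Mat(k)$ be the opposite of the category of free $\Pp$-modules
$\Pp^S$, where $S$ is a finite set. Its morphisms are matrices of free
$k$-modules, so this is the $2$-category of \cite{kal}, with free
modules in place of projective ones. A $\Pp$-module $X$ defines a
functor $S \mapsto X^S = \operatorname{Map}(\Pp^S,X)$ on $\Mat(k)$.

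The forgetful functor from $\Pp$-modules to spaces is conservative and
preserves sifted colimits. Therefore by \cite[Propositions 5.5.8.15
and 5.5.8.22]{HTT}, a functor from $\Pp$-modules to $\D(R)$ that
preserves sifted colimits is determined by its restriction to
$\Mat(k)^o$.

Let $\C$ be a small additive $k$-linear Waldhausen category, and let
$X(\C) = |wS_\bullet\C|$ be its $S$-construction. Direct sums in $\C$
and tensor products with free $k$-modules turn $X(\C)$ into a
$\Pp$-module, functorially with respect to exact $k$-linear
functors. The associated spectrum is $\Sigma\K(\C)$.

\subsection{Bott classes.}\label{bott.subs}

Let $p$ be odd, let $C_p$ be the cyclic group of order $p$ with
generator $q$, and let $G = \Z[q]/(q^p-1)$ be its group ring. The
class in $\pi_2(\Sigma^\infty BC_p/p)$ with Bockstein $q$ defines the
Bott class $\beta \in K_2(G,\Z/p)$, hence a class $\beta$ for any
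$G$-algebra.

Let $F$ be an algebraically closed field of characteristic different
from $p$, and send $q$ to a primitive root of unity in $F$. By Quillen
and Suslin \cite{qui,sus}, the $p$-completion of $\K(F)$ is that of
connective complex $K$-theory, and
\begin{equation}\label{sus.eq}
K_*(F,\Z/p) = \F_p[\beta], \qquad v_1 = a\beta^{p-1}, \quad a \in
\F_p^\times.
\end{equation}
The relation $v_1=a\beta^{p-1}$ also holds for the integral closure
$\overline{\Z}_p$ of $\Z_p$ in $\overline{\QQ}_p$. Indeed, finite
fields of characteristic $p$ have no mod $p$ $K$-groups in positive
degrees. Hence the localization sequences for finite extensions of
$\Z_p$ show that $K_i(\overline{\Z}_p,\Z/p) \to
K_i(\overline{\QQ}_p,\Z/p)$ is injective for $i \geq 1$.

\subsection{Trace methods.}\label{tr.subs}

For an $E_\infty$-algebra $k$ over an $E_\infty$-ring spectrum $\A$,
we put
$$
\THH(k/\A) = \THH(k) \otimes_{\THH(\A)} \A, \qquad \TC^-(k/\A) =
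\THH(k/\A)^{hS^1}.
$$
Both are $\A$-algebras, and $\THH(k/\A)$ commutes with base change in
$\A$. For ordinary rings $\Lambda \to k$, one gets the derived
Hochschild homology $\HH(k/\Lambda)$. If $k=\Lambda/I$, with $I$
generated by a non-zero-divisor, then $\HH_1(k/\Lambda)=0$, and
$\HH_2(k/\Lambda) \cong I/I^2$ naturally in the pair.

For a commutative ring $k$, after $p$-completion, $\TC(k)$ is the
equalizer of two maps of $E_\infty$-ring spectra $\TC^-(k) \to \TP(k)$
\cite{NS}, and the cyclotomic trace $\K(k) \to \TC(k)$ is a map of
$E_\infty$-ring spectra \cite{BGT}. We have B\"okstedt periodicity and
its refinement \cite[Section IV.4]{NS},
\begin{equation}\label{bok.eq}
\THH_*(\F_p) = \F_p[u], \qquad \TC^-_*(\F_p) = \Z_p[u,t]/(ut-p),
\end{equation}
with $\deg u=2$, $\deg t=-2$. The groups $\HH_*(\F_p/R)$ are $\F_p$ in
each even non-negative degree and $0$ otherwise, and $\THH_2(\F_p) \to
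\HH_2(\F_p/R)$ is an isomorphism.

For a henselian pair, the trace identifies relative $K$-theory and
relative $\TC$ modulo $p$ \cite[Theorem A]{CMM}. Moreover,
$\K(\F_p)/p$ and $\TC(\F_p)/p$ have no homotopy in positive
degrees. Thus if $k$ has a nil ideal with quotient $\F_p$, then
\begin{equation}\label{cmm.eq}
K_i(k,\Z/p) \cong \pi_i(\TC(k)/p), \qquad i \geq 1.
\end{equation}

\section{Statements.}\label{sta.sec}

\subsection{The criterion.}

Let $k$ be a commutative ring, and let $T:\Mat(k)^o \to \D(R)$ be a
functor. For a small additive $k$-linear Waldhausen category $\C$, let
$E(\C):\Mat(k) \to \D(R)$ be the functor sending $S$ to the chain
complex $C_\bullet(X(\C)^S,R)$, and put
\begin{equation}\label{kt.eq}
K^T(\C) = \bigl(E(\C) \lotimes_{\Mat(k)} T\bigr)[-1] \in \D(R).
\end{equation}
The tensor product is the derived coend, and the shift accounts for
the fact that $X(\C)$ is a delooping of $K$-theory.

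\begin{defn}
A commutative ring $k$ is {\em $p$-split} if either $p$ is odd and
$v_1=0$ in $K_{2p-2}(k,\Z/p)$, or $p=2$ and $2=0$ in $k$.
\end{defn}

Clearly, a commutative algebra over a $p$-split ring is $p$-split.

\begin{theorem}\label{main}
For a commutative ring $k$, the following are equivalent.
\begin{enumerate}
\item The ring $k$ is $p$-split.
\item There exists a map of $E_1$-ring spectra $H(R) \to
  \K^f(k)_{(p)}$.
\item There exist a functor $T:\Mat(k)^o \to \D(R)$ and an equivalence
  of spectra
  $$
  \K(\C)_{(p)} \cong H(K^T(\C))
  $$
  natural in the small additive $k$-linear Waldhausen category $\C$.
\item The spectrum $\K(k)_{(p)}$ is an Eilenberg-Maclane spectrum.
\end{enumerate}
\end{theorem}

Naturality is meant in the $\infty$-categorical sense, so it covers
families. A family of such categories over a small category $I$, with
exact $k$-linear transition functors, gives by \eqref{kt.eq} a functor
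$I \to \D(R)$. This is an object in the derived category of functors
from $I$ to $R$-modules, and its construction commutes with pullbacks
in $I$.

\subsection{The rings.}

\begin{theorem}\label{exi}
For any odd prime $p$ and any $n \geq 1$, there exists a finite
commutative local ring $k_n$ of characteristic exactly $p^n$ that is
$p$-split.
\end{theorem}

\begin{corr}\label{emb}
Let $p$ be odd.
\begin{enumerate}
\item For any associative ring $A$ with $p^nA=0$, the map $A \to A
  \otimes k_n$ is a split injection of $A$-bimodules, and $\K(A
  \otimes k_n)_{(p)}$ is the Eilenberg-Maclane spectrum of a complex
  that depends functorially on $A$.
\item A commutative ring $A$ is a subring of a $p$-split ring if and
  only if $p$ is nilpotent in $A$.
\end{enumerate}
\end{corr}

For $n \geq 2$, the rings $k_n$ have to be quite singular.

\begin{prop}\label{lci}
A Noetherian ring that is locally a complete intersection is $p$-split
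if and only if it is an $\F_p$-algebra.
\end{prop}

\begin{remark}\label{ada.rem}
Let us compare this with \cite{kal}. If $k$ is adapted to $R$, then
$\K^f(k)_{(p)}=H(R)$. The functor $T$ constructed below then sends $S$
to $R^S$, with a matrix of modules acting through its matrix of ranks,
and \eqref{kt.eq} is Kaledin's formula up to the shift. (One can use
projective modules, as he does, whenever they act on $\C$; the proof
is the same.)

An adapted ring satisfies Theorem~\ref{main}~(iv), so $p$ is nilpotent
in it by Corollary~\ref{emb}~(ii), or by definition if $p=2$. Then
$1+p$ is an element of $p$-power order in $k^\times \subset K_1(k)$,
and $K_1(k) \otimes R=0$ forces $p=0$. Thus for $n \geq 2$, the
category of free $k_n$-modules is not linear over any adapted ring.

Finally, \cite{kal} allows any localization of $\Z$ in place of
$R$. Apart from $\QQ$, where every spectrum is Eilenberg-Maclane, this
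gives nothing new: if $\K(k)$ becomes Eilenberg-Maclane, then every
prime that is not inverted is nilpotent in $k$, and a non-zero ring
has at most one such prime.
\end{remark}

\section{Proofs.}\label{proof.sec}

In Subsections~\ref{ring.subs}--\ref{e1.subs}, the prime $p$ is odd.

\subsection{A root of unity.}\label{ring.subs}

Fix $n \geq 1$, let $M=p^n-1$, and consider the ring
$$
\Lambda = R[e_1,\dots,e_M]/(e_1^2,\dots,e_M^2)
$$
and its elements
$$
z = \prod_{i=1}^M(1+e_i), \qquad d = 1+z+\dots+z^{p-1}, \qquad c =
\frac{z^p-1}{p}.
$$
The last one is well-defined since $z^p = \prod(1+pe_i)$. We have
\begin{equation}\label{dc.eq}
(z-1)d = pc, \qquad d \equiv (z-1)^{p-1} \bmod p.
\end{equation}
Put
$$
A_0 = \Lambda/(d), \qquad A_1 = \Lambda/(d,c).
$$
The augmentation $\Lambda \to R$, $e_i \mapsto 0$ has nilpotent kernel
and sends $d$ to $p$ and $c$ to $0$. Hence $d$ is invertible in
$\Lambda \otimes \QQ$, and $A_0$, $A_1$ are finite local rings with
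residue field $\F_p$. They are $G$-algebras via $q \mapsto z$, so they
carry Bott classes.

\begin{lemma}\label{char.le}
We have $p^{n-1} \neq 0$ in $A_1$.
\end{lemma}

\begin{proof}
By \eqref{dc.eq}, $p \cdot (d,c) \subset (d)$. So it suffices to show
that the element $p^n/d$ of $\Lambda \otimes \QQ$ does not lie in
$\Lambda$.

Let $s=\sum e_i$. Then $\gamma_i=s^i/i!$ is the $i$-th elementary
symmetric polynomial in $e_1,\dots,e_M$, and $z=\exp(s)$. Consider the
power series $h(x) = (\exp(x)-1)/x$. The identity
$h(x)\sum_{j=0}^{p-1}\exp(jx) = p\,h(px)$ gives $h(s)d = p\,h(ps)$,
where
$$
h(s) = \sum_{i=0}^M\frac{\gamma_i}{i+1}, \qquad h(ps) =
\sum_{i=0}^M\frac{p^i\gamma_i}{i+1}.
$$
Since $p^i/(i+1) \in R$, the element $h(ps)$ is a unit in
$\Lambda$. Thus up to a unit in $\Lambda$, $p^n/d$ is equal to
$p^{n-1}h(s)$. The coefficient of $e_1 \cdots e_M$ in the latter is
$p^{n-1}/(M+1) = 1/p$.
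\end{proof}

\subsection{The relative computation.}

The monomials in the $e_i$, together with $0$, form a pointed
commutative monoid $\Pi$. Let $\A = \Ss \wedge \Pi$ be its monoid ring
spectrum. This is a connective $E_\infty$-ring spectrum with $\pi_0\A
= \Lambda$ and $H(R) \wedge \A = H(\Lambda)$, and it has an
augmentation $\A \to \Ss$. Every commutative $\Lambda$-algebra is an
$\A$-algebra. Denote
$$
N_i = \pi_i\TC^-(A_0/\A).
$$

\begin{lemma}\label{rel.le}
\begin{enumerate}
\item For any ideal $J \subset \Lambda$ containing $d$, there is a
  $\Lambda$-linear map
  $$
  \sigma:J \to \pi_2\TC^-((\Lambda/J)/\A),
  $$
  and these maps are compatible with inclusions of ideals.
\item We have $N_i=0$ for odd $i$, and $N_2 = N_0 \cdot \sigma(d)$.
\item The natural map $N_2 \to \HH_2(A_0/\Lambda)$ induces an
  isomorphism $N_2/dN_2 \cong (d)/(d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
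Let $E = \THH(A_0/\A)$. Since $d$ is a non-zero-divisor with
augmentation $p$, we have $A_0 \otimes_\A \Ss \cong \F_p$. By base
change,
\begin{equation}\label{bc.eq}
E \lotimes_{A_0} \F_p \cong \THH(\F_p), \qquad \HH(A_0/\Lambda)
\lotimes_{A_0} \F_p \cong \HH(\F_p/R).
\end{equation}
Represent $E$ by a minimal complex of free modules over the Artinian
local ring $A_0$. By \eqref{bc.eq} and \eqref{bok.eq}, this complex
has one generator in each even non-negative degree and no others. Thus
$\pi_iE$ is free of rank $1$ over $A_0$ for even $i \geq 0$ and
vanishes otherwise, and $\pi_*E \otimes_{A_0} \F_p =
\THH_*(\F_p)$. The same argument applies to $\HH(A_0/\Lambda)$. By the
Nakayama Lemma, the map
\begin{equation}\label{two.eq}
\pi_2E \to \HH_2(A_0/\Lambda) = (d)/(d^2)
\end{equation}
is an isomorphism. The homotopy fixed point spectral sequence of $E$
is concentrated in even degrees, so it degenerates, and $N_i=0$ for
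odd $i$.

Let $L$ be the standard complex character of $S^1$, with its cofiber
sequence $S^1_+ \to S^0 \to S^L$. The homotopy fixed point spectral
sequence of the function spectrum $F(S^L,E)$ also degenerates. Lifting
the generator of $\pi_{-2}F(S^L,E)$, we get an equivariant equivalence
of $E$-modules $\Sigma^{-2}E \cong F(S^L,E)$. So for any equivariant
$E$-module $Y$, we have a natural fiber sequence
\begin{equation}\label{t.eq}
\Sigma^{-2}Y^{hS^1} \overset{t}{\longrightarrow} Y^{hS^1}
\longrightarrow Y,
\end{equation}
where $t \in N_{-2}$ represents a generator of $H^2(BS^1,A_0)$.

Now let $k=\Lambda/J$, and consider the commutative square of
$\A$-algebras
$$
\begin{array}{ccc}
\A & \longrightarrow & \TC^-(k/\A)\\
\downarrow & & \downarrow\\
k & \longrightarrow & \THH(k/\A).
\end{array}
$$
The group $\pi_0$ of the fiber of the left vertical map is $J$. By
\eqref{t.eq}, the group $\pi_0$ of the fiber of the right vertical map
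is $\pi_2\TC^-(k/\A)$. Let $\sigma$ be the induced map. It is linear
over $\pi_0\A=\Lambda$ and natural in $J$, which proves (i). By
construction, $t\sigma(j)=j$ for any $j \in J$.

Take $J=(d)$, and let $u = \sigma(d) \in N_2$, so that $tu=d$. The
augmentation gives a ring map $N_* \to \TC^-_*(\F_p)$ that sends $d$
to $p$ and $t$ to a generator in degree $-2$. By \eqref{bok.eq}, it
sends $u$ to a generator in degree $2$. By the Nakayama Lemma again,
$\pi_*E = A_0[u]$. Thus $N_*$ has a complete filtration with
associated graded ring $A_0[u,t]$, and $N_{2i}=N_0u^i$ for all $i \geq
0$. This proves (ii). Finally, $tN_4 = tu^2N_0 = dN_2$, so that
\eqref{t.eq} gives $\pi_2E = N_2/dN_2$, and (iii) follows from
\eqref{two.eq}.
\end{proof}

\begin{lemma}\label{beta.le}
The image of $\beta$ in $\pi_2(\TC^-(A_1/\A)/p)$ is $0$.
\end{lemma}

\begin{proof}
The image of $\beta$ in $\pi_2(\TC^-(A_0/\A)/p) = N_2/p$ is
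represented by some $b \in N_2$. The map $\Z[q] \to \Lambda$, $q
\mapsto z$ lifts the map $G \to A_0$, and $\beta$ is defined over
$G$. So by naturality of the trace, the image of $b$ in
$\pi_2(\HH(A_0/\Lambda)/p) = ((d)/(d^2))/p$ comes from
$$
\pi_2(\HH(G/\Z[q])/p) = \bigl((q^p-1)/(q^p-1)^2\bigr)/p.
$$
The generator $q^p-1$ goes to $(z-1)d$. By Lemma~\ref{rel.le}~(iii),
we conclude that $b \in (z-1,d,p)N_2$, and this is $(z-1,p)N_2$ by
\eqref{dc.eq}. By Lemma~\ref{rel.le}~(ii), we then have
$$
b \equiv x \cdot (z-1)\sigma(d) \mod pN_2
$$
for some $x \in N_0$. Now pass to $A_1$. Here $\sigma$ is defined on
the larger ideal $(d,c)$, and
$$
(z-1)\sigma(d) = \sigma((z-1)d) = \sigma(pc) = p\,\sigma(c).
$$
Thus the image of $b$ is divisible by $p$.
\end{proof}

\subsection{Removing the base.}

We now adapt Gabber's construction \cite{bha}. For $r \geq 0$, let
$I_r = \{1,\dots,M\} \times \{0,1\}^r$, and put
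$$
\Lambda_r = R\bigl[x_w^{1/p^\infty} \mid w \in I_r\bigr]/(x_w^2 \mid w
\in I_r).
$$
Define maps $\Lambda_r \to \Lambda_{r+1}$ by $x_w^a \mapsto
x_{w0}^ax_{w1}^a$, and let $\Lambda'$ be their colimit. Sending $e_i$
to $x_i \in \Lambda_0$ gives a map $\Lambda \to \Lambda'$. The
monomials in $\Lambda'$, together with $0$, form a pointed monoid
$\Pi' \supset \Pi$, and the non-zero monomials form an $R$-basis of
$\Lambda'$. Let $\A' = \Ss \wedge \Pi'$.

\begin{lemma}\label{gab.le}
\begin{enumerate}
\item The map $\Lambda \to \Lambda'$ is a split injection of
  $\Lambda$-modules.
\item For any commutative $\Lambda'$-algebra $k$, the map $\TC^-(k)/p
  \to \TC^-(k/\A')/p$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking exponents identifies non-zero monomials in $\Lambda'$ with
locally constant functions
$$
\{1,\dots,M\} \times \{0,1\}^{\mathbb{N}} \to \Z[1/p] \cap [0,2).
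$$
The product of monomials is the sum of functions, or the zero element
if this sum takes a value $\geq 2$. Non-zero monomials in $\Pi$
correspond to integer-valued functions that only depend on the first
coordinate. If $g$ and $f+g$ are such functions, then so is
$f$. Therefore the span of the monomials not in $\Pi$ is a
$\Lambda$-submodule complementary to $\Lambda$. This proves (i).

The ring $\Lambda_r/p$ is the quotient of a perfect $\F_p$-algebra by
the ideal $J_r$ generated by the regular sequence $x_w^2$, $w \in
I_r$. Its cotangent complex over $\F_p$ is therefore
$(J_r/J_r^2)[1]$. The transition map sends $x_w^2$ to
$x_{w0}^2x_{w1}^2 \in J_{r+1}^2$, so it vanishes on
$J_r/J_r^2$. Passing to the colimit, we see that the cotangent complex
of $\Lambda'/p$ over $\F_p$ is $0$. By the Hochschild-Kostant-Rosenberg
filtration, $\HH((\Lambda'/p)/\F_p) \cong \Lambda'/p$.

In other words, the map of connective spectra $\THH(\A') \to \A'$ is
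an isomorphism on homology with coefficients in $\F_p$. Hence it is an
equivalence modulo $p$. The same then holds for its base change
$\THH(k) \to \THH(k/\A')$, and for the induced map of homotopy fixed
points.
\end{proof}

\subsection{Proof of the existence theorem.}

Let $A' = A_1 \otimes_\Lambda \Lambda' = \Lambda'/(d,c)$. By
Lemma~\ref{gab.le}~(i), $A_1 \to A'$ is injective. The ideal in $A'$
generated by $p$ and the monomials different from $1$ is a nil ideal
with quotient $\F_p$.

\begin{lemma}\label{sq.le}
We have $\beta^2=0$ in $K_4(A',\Z/p)$.
\end{lemma}

\begin{proof}
The map $\TC^-(A_1) \to \TC^-(A'/\A')$ factors both through
$\TC^-(A_1/\A)$ and through $\TC^-(A')$. So by Lemma~\ref{beta.le} and
Lemma~\ref{gab.le}~(ii), $\beta$ goes to $0$ in $\pi_2(\TC^-(A')/p)$.

After $p$-completion, we have a fiber sequence of $\TC(A')$-modules
$$
\Sigma^{-1}\TP(A') \overset{\delta}{\longrightarrow} \TC(A')
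\longrightarrow \TC^-(A'),
$$
where $\TC(A')$ acts on $\TP(A')$ through $\TC^-(A')$. Thus the trace
$\overline{\beta} \in \pi_2(\TC(A')/p)$ of $\beta$ is equal to
$\delta(y)$ for some $y \in \pi_3(\TP(A')/p)$. Moreover,
$\overline{\beta}$ acts by $0$ on $\pi_*(\TP(A')/p)$. Then
$$
\overline{\beta}^{\,2} = \overline{\beta} \cdot \delta(y) =
\delta(\overline{\beta} \cdot y) = 0,
$$
and it remains to apply \eqref{cmm.eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exi}.]
Let $\zeta \in \overline{\Z}_p$ be a primitive $p$-th root of
unity. Since $p$ is nilpotent in $A'$ and $d=0$, the ring $A'$ is a
$\Z_p[\zeta]$-algebra via $\zeta \mapsto z$. Put
$$
A'' = A' \otimes_{\Z_p[\zeta]} \overline{\Z}_p.
$$
This is faithfully flat over $A'$, so $p^{n-1} \neq 0$ in $A''$ by
Lemma~\ref{char.le}. The Bott classes of $A'$ and $\overline{\Z}_p$
have the same image $\beta \in K_2(A'',\Z/p)$. It satisfies
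$v_1=a\beta^{p-1}$ by Subsection~\ref{bott.subs}, and $\beta^2=0$ by
Lemma~\ref{sq.le}. Since $p-1 \geq 2$, the ring $A''$ is $p$-split.

The quotient of $A''$ by its nilradical is $\overline{\F}_p$. Hence
$A''$ is integral over $\Z/p^m$ for some $m$, so it is the filtered
union of its finite subrings, and all of them are local. Since
$K$-theory commutes with filtered colimits, $v_1$ vanishes for one of
these subrings, say $A$.

Let $k_n=A/p^nA$. This is a finite local $p$-split ring. If $p^{n-1} =
p^nx$ for some $x \in A$, then $p^{n-1}(1-px)=0$, which is impossible
since $1-px$ is a unit. So the characteristic of $k_n$ is exactly
$p^n$.
\end{proof}

\subsection{From a relation to a ring map.}\label{e1.subs}

Theorem~\ref{stein} only provides a splitting of spectra. To get
complexes that are functorial in the strong sense of
Theorem~\ref{main}, we need a map of ring spectra.

\begin{prop}\label{e1}
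Let $B$ be a $p$-local $E_\infty$-ring spectrum such that $v_1=0$ in
$\pi_{2p-2}(B/p)$. Then there exists a map of $E_1$-ring spectra $H(R)
\to B$.
\end{prop}

The proof uses a stable splitting of the space $W=\Omega S^3\langle
3\rangle$. This is an example of an Anick space, and splittings of
this kind are familiar in that context, see \cite{GT}. We include a
direct argument. Denote by $\nu(j)$ the $p$-adic valuation of $j$.

\begin{lemma}\label{moore.le}
We have $\Sigma^\infty W_{(p)} \cong \bigvee_{j \geq 1}
\Sigma^{2pj-1}\Ss/p^{\nu(j)+1}$.
\end{lemma}

\begin{proof}
The loop map $W \to \Omega S^3$ is a circle bundle whose Euler class
generates $H^2(\Omega S^3,\Z)$. We have $H_*(\Omega S^3,\Z)=\Z[a]$
with $\deg a=2$, and the cap product with the Euler class sends $a^m$
to $\pm ma^{m-1}$. By the Gysin sequence, the reduced homology of $W$
with coefficients in $R$ is $\Z/p^{\nu(j)+1}$ in degree $2pj-1$, $j
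\geq 1$, and $0$ in other degrees. Moreover, there is a class $x \in
H_{2p}(W,\F_p)$ that goes to $a^p$, so that $x^j \neq 0$ for all $j$.

Let $E = \Ss \wedge W_+$. Since $S^3$ is a group, $W$ is a double loop
space, and $E$ is a homotopy commutative ring spectrum. We claim that
for any $r \geq 0$, there is a class $x_r \in
\pi_{2p^{r+1}}(E/p^{r+1})$ whose Hurewicz image in $H_*(W,\F_p)$ is
$x^{p^r}$.

For $r=0$, this follows from the Hurewicz Theorem. Assume given
$y=x_{r-1}$, and let $w \in \pi_*E$ be its integral Bockstein. The
product on $\pi_*(E/p^r)$ is $\pi_*E$-bilinear, and $\partial$ is a
derivation. So by induction on $j$, we have $\partial(y^j) =
jy^{j-1}w$. In particular, $\partial(y^p)$ is divisible by $p$, and
its reduction in $\pi_*(E/p)$ vanishes. This reduction is the image of
$y^p$ under the connecting map of the cofiber sequence $E/p \to
E/p^{r+1} \to E/p^r$. Thus $y^p$ lifts to a class $x_r$, as required.

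Now write $j=p^rm$ with $r=\nu(j)$. By duality, $x_r^m$ defines a map
$$
\Sigma^{2pj-1}\Ss/p^{r+1} \to E \to \Sigma^\infty W_{(p)}
$$
that is non-zero on $H_{2pj}(-,\F_p)$. For both the source and the
target, this group is the $p$-torsion subgroup in $H_{2pj-1}(-,R)
\cong \Z/p^{r+1}$. Hence the map is injective on $H_{2pj-1}(-,R)$, and
therefore bijective. The sum of these maps over all $j$ is a homology
isomorphism of connective $p$-local spectra, thus an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{e1}.]
We first show that the unit $\Ss \to B$ factors through $H(R)$ as a
map of spectra. This step is known, compare \cite[Section
4.2]{bak}. Let $C$ be the cofiber of $v_1:\Sigma^{2p-3}\Ss/p \to \Ss$,
and let $U$ be the free $E_\infty$-ring spectrum on the spectrum with
unit $\Ss \to C$. It has a filtration whose quotients are the extended
powers of $\Sigma^{2p-2}\Ss/p$. So $U$ is connective and of finite
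type, and $\pi_0U=R$. Since $\alpha_1$ is detected by $P^1$, the
operation $Q_0P^1$ is non-zero on $H^0(C,\F_p)$, hence on
$H^0(U,\F_p)$. By Theorem~\ref{stein}, the unit of $U$ factors through
$H(R)$. By assumption, the unit of $B$ extends to $C$, hence to $U$,
and it too factors through $H(R)$.

Since $\Omega^\infty H(R)$ is discrete, it follows that
\begin{equation}\label{sl.eq}
SL_1(\Ss) \to SL_1(B)
\end{equation}
is null-homotopic as a map of pointed spaces.

Denote by $sl_1(-)$ the connective spectrum corresponding to
$SL_1(-)$. The map $f$ of Theorem~\ref{hm} deloops to a pointed map $W
\to B^2SL_1(\Ss)$, or equivalently, to a map of spectra
$\Sigma^{-2}\Sigma^\infty W_{(p)} \to sl_1(\Ss)$. We need to show that
its composition with $sl_1(\Ss) \to sl_1(B)$ is trivial.

By Lemma~\ref{moore.le}, it suffices to check this on each summand
$\Sigma^{2pj-3}\Ss/p^{\nu(j)+1}$. Such a summand is the suspension
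spectrum of a connected Moore space $P$. By adjunction, the map in
question corresponds to a pointed map $P \to SL_1(B)$ that factors
through \eqref{sl.eq}, so it is trivial.
\end{proof}

\subsection{Proof of the criterion.}

\begin{proof}[Proof of Theorem~\ref{main}.]
Let $B=\K^f(k)_{(p)}$.

(i)$\Rightarrow$(ii). If $p$ is odd, then $\pi_{2p-2}(B/p) =
K_{2p-2}(k,\Z/p)$, and we apply Proposition~\ref{e1}. If $p=2$, we
take the map $H(R) \cong \K^f(\F_2)_{(2)} \to B$.

(ii)$\Rightarrow$(iii). Fix a map $H(R) \to B$. For a $\Pp$-module
$X$, the $p$-localization of its group completion is a $B$-module. Let
$\Phi(X) \in \D(R)$ be obtained from it by restriction of scalars. The
functor $\Phi$ preserves colimits, and $H(\Phi(X(\C))) \cong
\Sigma\K(\C)_{(p)}$ naturally in $\C$. Let $T$ be the restriction of
$\Phi$ to $\Mat(k)^o$, so that $T(S)=B^{\oplus S}$, and consider the
functor
$$
\Phi'(X) = C_\bullet(X^{(-)},R) \lotimes_{\Mat(k)} T.
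$$
It preserves sifted colimits, since so does $X \mapsto X^S$ for any
finite $S$. By the Yoneda Lemma, its restriction to $\Mat(k)^o$ is
also $T$. By Subsection~\ref{mat.subs}, $\Phi' \cong \Phi$. Evaluating
at $X(\C)$ and shifting gives (iii).

(iii)$\Rightarrow$(iv). Take for $\C$ the category of finitely
generated projective $k$-modules.

(iv)$\Rightarrow$(i). The unit map $\Ss \to \K(k)_{(p)}$ factors
through $H(R)$. For odd $p$, this gives $v_1=0$. For $p=2$, it shows
that the Hopf class $\eta \in \pi_1\Ss$ goes to $0$ in $K_1(k) \otimes
R$. But $\eta$ is represented by a transposition, so the determinant
of its image is $-1 \in k^\times$. This element has order at most $2$
and becomes trivial after localization at $2$. Hence $-1=1$ in $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{emb}.]
The ring $\Z/p^n$ is self-injective, so the embedding $\Z/p^n \to k_n$
splits as a map of modules. Tensoring with $A$ gives the splitting in
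(i). The rest of (i) is Theorem~\ref{main}~(iii) for the $k_n$-linear
category of finitely generated projective $(A \otimes k_n)$-modules.

This also proves the ``if'' part of (ii). Conversely, assume that $A
\subset k$ and $p$ is not nilpotent in $A$. Then $k[1/p] \neq 0$, so
$k$ maps to an algebraically closed field of characteristic different
from $p$. By \eqref{sus.eq}, $k$ is not $p$-split.
\end{proof}

\subsection{Complete intersections.}

It remains to prove Proposition~\ref{lci}. For $p=2$ it holds by
definition, so let $p$ be odd. Let $O$ be the $p$-completion of
$\overline{\Z}_p$. We use the following facts.
\begin{enumerate}
\item[(a)] Let $k$ be a Noetherian locally complete intersection ring
  in which $p$ is nilpotent. Then $k$ and $k \otimes_{\Z_p} O$ are
  quasisyntomic, and the latter has a faithfully flat map to a
  quasiregular semiperfectoid ring $Q$ \cite[Section 4]{BMS}. The
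  Frobenius map of $Q/p$ is surjective. The groups $\THH_i(Q)$ vanish
  for odd $i$ and are flat $Q$-modules for even $i$ \cite[Theorem
  7.1]{BMS}. (Here $p$-complete flatness is flatness, since $p$ is
  nilpotent.)
\item[(b)] After $p$-completion, $\TC^-_*(O) =
  A_{\mathrm{inf}}[u,t]/(ut-\xi)$, where $\xi$ generates the kernel of
  $A_{\mathrm{inf}} \to O$. For a map from $O$ to a perfect field
  $\kappa$ of characteristic $p$, the ring $\TC^-_*(\kappa)$ has the
  same presentation over the Witt vectors $W(\kappa)$, in terms of the
  images of $u$, $t$ and $\xi$. The image of $\xi$ is $p$ times a
  unit, and $\THH_*(\kappa)=\kappa[u]$ \cite[Section 6]{BMS}.
\item[(c)] The image of $v_1$ in $\pi_{2p-2}(\TC^-(O)/p)$ is a unit
  multiple of $tu^p = \xi u^{p-1}$. Equivalently, it has Nygaard
  filtration $p$, and its leading term is a generator \cite[Section
  2]{BM}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{lci}.]
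Any $\F_p$-algebra is $p$-split by \cite{qui}. Conversely, let $k$ be
a $p$-split Noetherian locally complete intersection ring. Then $p$ is
nilpotent in $k$ by Corollary~\ref{emb}~(ii), and we can choose $Q$ as
in (a). It suffices to show that $p=0$ in $Q$.

Since $Q$ is $p$-split, (c) shows that $\xi u^{p-1}=py$ for some $y
\in \TC^-_{2p-2}(Q)$. Let $\overline{y}$ be the image of $y$ in $N =
\THH_{2p-2}(Q)$, and let $I \subset Q$ be the annihilator of
$p$. Since $\xi$ goes to $0$ in $Q$, we have $p\overline{y}=0$. Since
$N$ is flat, this implies that $\overline{y} \in IN$.

Let $\mathfrak{m} \subset Q$ be a maximal ideal. Its residue field
$\kappa$ is perfect. By (b), the group $\TC^-_{2p-2}(\kappa)$ is
torsion-free, and the image of $y$ in it is a unit multiple of
$u^{p-1}$. So $\overline{y}$ has non-zero image in
$\THH_{2p-2}(\kappa)$, and $I \not\subset \mathfrak{m}$. This holds
for every $\mathfrak{m}$, so $I=Q$.
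\end{proof}

\end{document}
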